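\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Qb{{\mathbb Q}}\def\Cb{{\mathbb C}}\def\Rb{{\mathbb R}}\def\Zb{{\mathbb Z}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}
\def\Lc{{\cal L}}\def\Oc{{\cal O}}\def\Nc{{\cal N}}\def\Tc{{\cal T}}
\def\Td{\mathop{\rm Td}\nolimits}\def\td{\mathop{\rm td}\nolimits}
\def\reg{\mathop{\rm reg}\nolimits}\def\vol{\mathop{\rm vol}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}\def\lk{\mathop{\rm lk}\nolimits}
\def\la{\langle}\def\ra{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Rademacher functions as regulators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Connes and Moscovici \cite{CM} obtained the higher Rademacher functions by
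transgressing the Godbillon--Vey class. By the work of Siegel and Stevens
\cite{St}, these functions compute the partial zeta values of real quadratic
fields at non-positive integers. The paper \cite{CM} ends with an analogy:
the Rademacher functions are secondary invariants, and so are the regulators
of algebraic $K$-theory. One is led to ask for natural $K$-theory classes
having these zeta values as regulators.
\medskip

We construct such classes for every totally real field, every ray class and
every non-positive integer. Let $\zeta(s)$ be a partial zeta function of a
totally real field of degree $d\geq 2$, and let $n\geq 1$. We attach to these
data a closed solvmanifold $M$ of dimension $2dn-1$, framed by left
translations, and a flat line bundle $L$ on $M$ of finite order $\ell$. The
pair defines a class $[M,L]\in K_{2dn-1}(\Zb[\mu_\ell])$, and we prove that
\[
 \reg\,[M,L]\ =\ \zeta(1-n)\qquad\text{in }\ \Cb/\Zb .
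\]
Here $\reg$ is the complex regulator, whose imaginary part is Borel's up to
normalization. The formula comes from an identity in $\Qb$
(Theorem~\ref{main}): $M$ bounds an almost complex manifold $W$, the bundle
$L$ has a distinguished extension to $W$, and the relative Riemann--Roch
number of this extension is exactly $\zeta(1-n)$. When $L$ is trivial the
regulator is the Adams $e$-invariant. The higher Rademacher functions thus
take values in the stable homotopy groups of spheres, and Leopoldt's
conjecture becomes a statement about $e$-invariants.
\medskip

The closest earlier results are the following. Deninger and Singhof
\cite{DS} computed the $e$-invariants of Heisenberg nilmanifolds, which
corresponds to the field $\Qb$ and trivial $L$. For $n=1$, $M$ is the
cross-section of a Hilbert modular cusp. The relation between its signature
defect and the value at $s=0$ was conjectured by Hirzebruch and proved by
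Atiyah--Donnelly--Singer \cite{ADS} and M\"uller \cite{Mu}; see also
\cite{BC}. Satake and Ogata \cite{SO,Og} related cusp contributions, including
those of Hilbert--Picard cusps, to zeta values at non-positive integers.
Garoufalidis and Pommersheim \cite{GP} expressed real quadratic zeta values
through Todd classes. Our proof belongs to this toric tradition, and uses the
Euler--Maclaurin formula of Khovanskii--Pukhlikov in the asymptotic form of
Guillemin--Sternberg \cite{GS}. What is added here is the $K$-theory class, and
a single formula valid in all degrees, weights and levels. To allow all
totally positive units we let them act on only half of a Heisenberg group,
so our fillings need not be complex manifolds.
\medskip

This answers the question only in part. Our classes are torsion, so their
Borel regulators vanish. We do not prove that the leading terms at the
non-critical points are regulators, as the conjectures of Gross and
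Beilinson predict. For real quadratic fields and $s=0$, the algebraicity
part of that problem was recently settled by Radchenko and Wheeler \cite{RW}.

\tableofcontents

\section{Regulators and zeta functions}

This section fixes the notation and recalls the facts we need.

\subsection{The regulator of a framed manifold}

Let $m\geq1$ and let $ku$ be connective topological $K$-theory. A torsion
element of $K_{2m-1}(\Cb)$ lifts to $K_{2m}(\Cb;\Qb/\Zb)$. The image of the
lift in $\pi_{2m}(ku;\Qb/\Zb)=\Qb/\Zb$ is well defined, since
$K_{2m}(\Cb)\to\pi_{2m}(ku)$ is zero. This describes the restriction to
torsion of the regulator
\[
 \reg:\ K_{2m-1}(\Cb)\longrightarrow\Cb/\Zb
\]
of \cite{Ka,JW}. By Suslin's theorem it maps the torsion subgroup
isomorphically onto $\Qb/\Zb$, and ${\rm Aut}(\Cb)$ acts on this subgroup by
the $m$-th power of the cyclotomic character \cite[VI.1--2]{We}.

A closed framed manifold $M$ of dimension $2m-1$, with a flat line bundle $L$
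having holonomy in $\mu_\ell$, defines an element of the finite group
$\pi^s_{2m-1}(B\mu_{\ell\,+})$. We write $[M,L]$ for its image under the map
\[
 \pi^s_*(B\mu_{\ell\,+})\longrightarrow K_*(\Zb[\mu_\ell])
\]
induced by monomial matrices. For trivial $L$, $\reg[M,L]$ is the complex
Adams invariant $e_\Cb(M)$. The next lemma is the Conner--Floyd formula
\cite{CF} with a line bundle; compare \cite{Bu}. It also fixes our sign
convention for $\reg$.

\begin{lemma}\label{CFl}
Let $M=\partial W$, where $W$ is compact and has a stable complex structure
extending the framing. Let $\Lc$ be a line bundle on $W$ extending $L$. Then
\[
 \reg\,[M,L]\ \equiv\ \int_W e^{c_1(\Lc)}\,\Td(W)\pmod\Zb .
\]
The Chern classes are taken in $H^*(W,M;\Qb)$, by means of the framing and
of the flat trivialization of $L^{\ell}$.
\end{lemma}

\begin{proof}
Put $E=\Sigma^\infty B\mu_{\ell\,+}$ and $E'=MU\wedge BS^1_+$. The composite
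$E\to K(\Cb)\to ku$ classifies the standard line bundle. It therefore factors
through the map $E'\to ku$ given by the Todd orientation and the universal
line bundle.

We have $\pi_{2m}(E;\Qb/\Zb)\cong\pi_{2m-1}(E)$, and the regulator is the image
of the class of $(M,L)$ in $\pi_{2m}(ku;\Qb/\Zb)$. The pair $(W,\Lc)$ lifts this
class to $\pi_{2m}(E',E)$, and so gives an element of
$\pi_{2m}(E',E)\otimes\Qb\cong\pi_{2m}(E')\otimes\Qb$. Up to a universal sign, the
reduction of this element in $\pi_{2m}(E';\Qb/\Zb)$ is the image of $(M,L)$. Its
image in $\pi_{2m}(ku)\otimes\Qb$ is the stated characteristic number.
\end{proof}

\subsection{Partial zeta functions}

Let $F$ be totally real of degree $d\geq2$. Put $V=F\otimes\Rb=\Rb^d$, with
its norm $N$, its trace pairing $\la\ ,\ \ra$ and its cone $V_+$ of totally
positive elements. A star denotes the dual lattice. We fix
\begin{itemize}
\item an order $O\subset F$ and lattices $\fb\subset\fa\subset F$ of rank $d$,
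with $O\fa=\fa$;
\item an element $x\in\fa$, whose order in $\fa/\fb$ we call $\ell$;
\item a subgroup $U$ of finite index in the totally positive units of $O$,
preserving the coset $x+\fb$.
\end{itemize}
Set $Q(\xi)=N(\xi)\,\vol(V/O)/\vol(V/\fa)$ and
\begin{equation}\label{zeta}
 \zeta(x,s)=\sum_{\xi\in((x+\fb)\cap V_+)/U}Q(\xi)^{-s} .
\end{equation}
The partial zeta function of the narrow ray class of an integral ideal
$\mathfrak c$ modulo $\mathfrak f$ is obtained for $O=O_F$,
$\fa=\mathfrak c^{-1}$, $\fb=\mathfrak f\,\mathfrak c^{-1}$, $x=1$ and $U$ as
large as possible. Conversely, (\ref{zeta}) is a finite linear combination of
such functions multiplied by exponentials. By Hecke's theorem it is
holomorphic except for a simple pole at $s=1$, and has polynomial growth in
vertical strips.

We also fix $n\geq1$ and put $k=n-1$.

\section{Solvmanifolds and their toric fillings}

\subsection{The framed manifold and its flat bundle}

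Let $\Nc=V^k\times V^k\times V$ with the Heisenberg law
\[
 (a,b,c)(a',b',c')=\Big(a+a',\ b+b',\ c+c'+\sum_{j=1}^k a_jb'_j\Big).
\]
The group $V_+^1=\{y\in V_+ : N(y)=1\}$ acts on $\Nc$ by
$y(a,b,c)=(ya,b,yc)$. Since $O\fa^*=\fa^*\subset\fb^*$, the set
$\Gamma_0=(\fa^*)^k\times O^k\times\fb^*$ is a $U$-stable lattice in $\Nc$. By
Dirichlet's unit theorem,
\[
 M=(\Gamma_0\rtimes U)\backslash(\Nc\rtimes V_+^1)
\]
is a closed manifold, of dimension $d(2k+1)+d-1=2dn-1$. It is framed by
left-invariant vector fields. Up to homotopy this framing depends only on an
orientation, which will be fixed in \S\ref{fill}.

The formula
\[
 (a,b,c;u)\longmapsto e^{2\pi i\la x,c\ra}
\]
defines a character of $\Gamma_0\rtimes U$, because $\la x,\fa^*\ra\subset\Zb$
and $ux-x\in\fb$. Let $L$ be the flat line bundle whose sections are the
functions transforming by this character.

The quotient $P=\Gamma_0\backslash\Nc$ is a principal bundle with group
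$T=V/\fb^*$ over the torus $A=(V/\fa^*\times V/O)^k$, and
$M=(P\times V_+^1)/U$. It carries the connection
$\theta=dc-\sum a_j\,db_j$, which satisfies $u^*\theta=u\theta$. Replacing
$\fb^*$ by $\fa^*$ in $\Gamma_0$ lifts $P$ to a principal bundle $P'$ with group
$T'=V/\fa^*$.

For $\xi\in\fa$, the function $e^{2\pi i\la\xi,z\ra}$ on $V\otimes\Cb$ spans a
representation of $T'$. Let $E_\xi$ be the associated line bundle on $A$. Its
first Chern class is represented by $\pm\la\xi,d\theta\ra$. The Pfaffian of
this form gives
\begin{equation}\label{pf}
 \int_A e^{c_1(E_\xi)}
 =\big(N(\xi)\,\vol(V/\fa^*)\,\vol(V/O)\big)^k=Q(\xi)^k ,
\end{equation}
for an orientation of $A$ which does not depend on $\xi$. We use this
orientation from now on.

\subsection{The filling}\label{fill}

Consider $U$-invariant locally finite decompositions $\Sigma$ of $V_+$ into
rational polyhedral cones, with finitely many cones modulo $U$. The group $U$
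acts freely on the non-zero cones. We denote a ray by its primitive generator
$\rho\in\fb^*$.

When $\Sigma$ is simplicial, a $U$-invariant family of real numbers
$\beta=(\beta_\rho)$ defines a function on $V_+$ which is linear on each cone.
We call $\beta$ \emph{ample} if this function is positive, concave, and
strictly concave across each wall. This is an open condition. For ample
$\beta$ the polyhedron
\[
 \Pi(\beta)=\{\xi\in V:\ \la\xi,\rho\ra\geq\beta_\rho\ \text{ for all }\rho\}
\]
lies in $V_+$ and has normal fan $\Sigma$. Its boundary is compact modulo $U$.

We choose $\Sigma$ so that
\begin{itemize}
\item[$1^0$.] each cone is generated by part of a basis of $\fb^*$;
\item[$2^0$.] no cone has two distinct $U$-equivalent rays;
\item[$3^0$.] there is an ample family $\beta^0$ of integers.
\end{itemize}
The existence of such a fan is standard \cite{AMRT,Eh}. One starts with the
cones over the faces of the convex hull of $\fb^*\cap V_+$. Barycentric
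subdivision gives $2^0$, and star subdivisions along $U$-orbits then give
$1^0$. Each step preserves the existence of a positive invariant strictly
concave function.

Let $X_\Sigma$ be the smooth toric variety, locally of finite type, with torus
$(V\otimes\Cb)/\fb^*$. Its boundary divisors $X_\rho$ are compact. Let
$X\subset X_\Sigma$ be the union of these divisors and of the set where
$y=\Im z$ satisfies $y\in V_+$ and $N(y)\geq1$. This is the manifold with
boundary used to resolve a Hilbert modular cusp \cite{Eh}. The group $U$ acts on
it freely, properly and cocompactly. Hence
\[
 W=(P\times_T X)/U
\]
is a compact manifold of dimension $2dn$ with boundary $M$.

Let $R$ be a set of representatives for the rays modulo $U$. By $2^0$, each
$\rho\in R$ gives an embedded closed submanifold $D_\rho=P\times_T X_\rho$ of
$W$. The divisor $\bigcup_uX_{u\rho}$ gives a line bundle $\Oc(D_\rho)$ on $W$,
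trivialized off $D_\rho$. We also write $D_\rho$ for its Chern class in
$H^2(W,M;\Zb)$. Put $\td(t)=t/(1-e^{-t})$.

\begin{lemma}\label{todd}
For one of the two orientations of $M$, the framing extends to an almost
complex structure on $W$ with
\[
 \Td(W)=\prod_{\rho\in R}\td(D_\rho),
\]
the terms of positive degree being taken in $H^*(W,M;\Qb)$.
\end{lemma}

\begin{proof}
The connection $\theta$ splits $TW$ as $H\oplus T_X$, where $H$ comes from $TA$
and $T_X$ is the complex tangent bundle along $X$. Near $M$, the components of
\[
 y^{-1}da_j,\qquad db_j,\qquad y^{-1}\theta,\qquad y^{-1}dy
\]
form a coframe. Along $M$ it differs by a constant matrix from a
left-invariant coframe completed by $d\log N(y)$.

By a partition of unity, there is a $U$-equivariant map
$\tilde y:P\times_TX\to V_+$ equal to $y$ near the boundary. The forms
$\tilde y^{-1}da_j$ and $db_j$ trivialize $H$ on all of $W$. We make $H$ a trivial
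complex bundle by a constant complex structure inducing the orientation of
$A$. Let $T_X^{\log}$ be the logarithmic tangent bundle along $X$. It is
trivialized on $W$ by the fields $\tilde y_i\,\partial/\partial z_i$, and it
coincides with $T_X$ near $M$. Thus $W$ is almost complex, and $TW$ has a complex
trivialization along $M$ which is the left-invariant framing.

On $X$ there is a $T\rtimes U$-equivariant exact sequence of sheaves
\[
 0\to T_X^{\log}\to T_X\to{\cal F}\to0,\qquad
 {\cal F}=\bigoplus_\rho\Oc_{X_\rho}(X_\rho).
\]
The sheaf ${\cal F}$ is also the cokernel of
$\Oc^R\to\bigoplus_{\rho\in R}\Oc(\bigcup_uX_{u\rho})$. The fibre product of the
two surjections onto ${\cal F}$ is an extension of vector bundles in two ways.
Passing to $W$ and splitting both extensions, we get
\[
 T_X\oplus\Cb^R\ \cong\ T_X^{\log}\oplus\bigoplus_{\rho\in R}\Oc(D_\rho).
\]
Near $M$ the sheaf ${\cal F}$ vanishes, and we take the obvious splittings
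there. The isomorphism then respects the trivializations along $M$, and the
formula follows.
\end{proof}

We give $M$ the orientation of Lemma~\ref{todd}. It does not depend on $x$.

\subsection{Extensions of the flat bundle}

Call a $U$-invariant family $\beta$ \emph{admissible} if
$\beta_\rho\equiv\la x,\rho\ra$ modulo $\Zb$ for all $\rho$. There is a unique
admissible family $\beta^x$ with values in $(0,1]$.

For admissible $\beta$, let $\Lc(\beta)$ be the line bundle on $X$ whose local
sections are the multivalued functions $e^{2\pi i\la x,z\ra}h(z)$, with $h$
meromorphic and regular off the divisors, which have order at least
$\beta_\rho$ along each $X_\rho$. It is equivariant under $T'\rtimes U$. By means of
$P'$ it defines a line bundle on $W$, which extends $L$ and for which we use
the same symbol. Its $\ell$-th power is $\Oc(-\ell\sum\beta_\rho D_\rho)$,
compatibly with the trivializations along $M$. Therefore
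\[
 c_1(\Lc(\beta))=-\sum_{\rho\in R}\beta_\rho D_\rho\ \in\ H^2(W,M;\Qb).
\]

For arbitrary real $\beta$ we define the polynomials
\[
 v(\beta)=\int_W e^{-\sum\beta_\rho D_\rho},\qquad
 \Tc(\beta)=\int_W e^{-\sum\beta_\rho D_\rho}\,\Td(W).
\]
The first is homogeneous of degree $dn$ and is the leading term of the second.
By Lemma~\ref{todd},
\begin{equation}\label{tv}
 \Tc=\prod_{\rho\in R}\td\Big(-\frac{\partial}{\partial\beta_\rho}\Big)\,v .
\end{equation}

\section{The regulator formula}

We compare $\Tc(\beta^x)$ and $\zeta(x,-k)$ with the same finite sum. For ample
$\beta$, put
\[
 S(\beta)=\sum_{\xi\in((x+\fb)\cap V_+\setminus\Pi(\beta))/U}Q(\xi)^k,\qquad
 I(\beta)=\int_{(V_+\setminus\Pi(\beta))/U}Q(\xi)^k\,d\xi ,
\]
where $d\xi$ gives $\fb$ covolume $1$. The region has a bounded polyhedral
fundamental domain, so both expressions are finite.

\subsection{Changing the extension}

\begin{proposition}\label{count}
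If $\beta$ is admissible and ample, then
\[
 \Tc(\beta)=\Tc(\beta^x)-S(\beta).
\]
Moreover $v=-I$ on the ample cone.
\end{proposition}

\begin{proof}
Let $\alpha$ be any positive admissible family. Let $\alpha'$ be obtained from it by
adding $1$ on the orbit of one ray $\rho\in R$. Then
\[
 \Tc(\alpha)-\Tc(\alpha')=\int_We^{c_1(\Lc(\alpha))}(1-e^{-D_\rho})\Td(W)
 =\int_{D_\rho}e^{c_1(\Lc(\alpha))}\Td(D_\rho).
\]
Now $D_\rho\to A$ is a bundle with fibre $X_\rho$, and its horizontal bundle is
trivial. The equivariant Riemann--Roch theorem on $X_\rho$ and (\ref{pf}) give
\begin{equation}\label{step}
 \Tc(\alpha)-\Tc(\alpha')=\sum_{\xi}Q(\xi)^k\,\chi(X_\rho,\Lc(\alpha))_\xi .
\end{equation}
Here $\xi$ runs over the points of $x+\fb$ with $\la\xi,\rho\ra=\alpha_\rho$, and the
subscript denotes the weight of the monomial $e^{2\pi i\la\xi,z\ra}$. Only
finitely many weights occur in the cohomology. The point $\xi=0$ does not occur,
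because $\alpha_\rho>0$.

Regard $\Sigma$ as a triangulation of $V_+/\Rb_{>0}$. For $\xi\in x+\fb$, let
$K_\alpha(\xi)$ be the full subcomplex on the vertices $\sigma$ with
$\la\xi,\sigma\ra<\alpha_\sigma$. Demazure's description of toric cohomology
\cite[Thm.~9.1.3]{CLS} reads
\[
 H^i(X_\rho,\Lc(\alpha))_\xi\cong
 \widetilde H^{i-1}\big(\lk(\rho)\cap K_\alpha(\xi);\Cb\big),
 \qquad\la\xi,\rho\ra=\alpha_\rho .
\]
The complex $K_{\alpha'}(\xi)$ is obtained from $K_\alpha(\xi)$ by adding the
vertices $u\rho$ with $\la u\xi,\rho\ra=\alpha_\rho$. By $2^0$, no two of these are
adjacent. Excision shows that the pair has finite-dimensional homology, with
\[
 \chi\big(K_{\alpha'}(\xi),K_\alpha(\xi)\big)
 =\sum_{u\in U}\chi(X_\rho,\Lc(\alpha))_{u\xi}.
\]
Since $\beta$ is positive and admissible, it is reached from $\beta^x$ in finitely
many such steps. Adding up (\ref{step}), we find
\begin{equation}\label{euler}
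 \Tc(\beta^x)-\Tc(\beta)=\sum_{\xi\in(x+\fb)/U}Q(\xi)^k\,
 \chi\big(K_\beta(\xi),K_{\beta^x}(\xi)\big).
\end{equation}

If a function $g$ is linear on each cone, the region $\{g<0\}/\Rb_{>0}$ retracts
by deformation onto the full subcomplex on the vertices it contains. The same
holds for $\{g\leq0\}/\Rb_{>0}$. We apply this twice.

The vertices of $K_{\beta^x}(\xi)$ are those with $\la\xi,\sigma\ra\leq0$. This
complex is therefore equivalent to the convex set
$\{y\in V_+:\la\xi,y\ra\leq0\}$. A non-zero element of $F$ has no zero coordinate, so
the set is empty exactly when $\xi\in V_+$.

The complex $K_\beta(\xi)$ is equivalent to $\{y\in V_+:\la\xi,y\ra<\beta(y)\}$. This set
is convex because $\beta$ is concave, and it is empty exactly when
$\xi\in\Pi(\beta)$.

The Euler characteristic in (\ref{euler}) is thus $1$ for
$\xi\in V_+\setminus\Pi(\beta)$ and $0$ otherwise. This proves the first assertion.

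For the second, let $\beta$ be ample and choose admissible families $\beta^{(m)}$
with $\beta^{(m)}/m\to\beta$. Divide the first assertion for $\beta^{(m)}$ by $m^{dn}$.
The left side tends to $v(\beta)$, and the Riemann sums $m^{-dn}S(\beta^{(m)})$ tend to
$I(\beta)$.
\end{proof}

\subsection{The Euler--Maclaurin expansion}

From now on $\beta^{(m)}=m\beta^0+\beta^x$. This family is admissible, and it is ample
for all large integers $m$.

\begin{proposition}\label{EM}
As $m\to\infty$,
\[
 \Tc(\beta^{(m)})=\zeta(x,-k)-S(\beta^{(m)})+o(1).
\]
\end{proposition}

\begin{proof}
Let ${\cal D}$ be the operator in (\ref{tv}), truncated after order $dn$. We first
claim that, for $g\in C_c^\infty(V_+)$,
\begin{equation}\label{em}
 \sum_{\xi\in(x+\fb)\cap\Pi(\beta^{(m)})}g(\xi/m)
 =\Big({\cal D}\int_{\Pi(\beta)}g(\xi/m)\,d\xi\Big)\Big|_{\beta=\beta^{(m)}}
 +O(m^{d-dn-1}).
\end{equation}
Only finitely many of the hyperplanes $\la\xi,\rho\ra=\beta^0_\rho$ come near the
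support of $g$. We decompose $g$ by a partition of unity, and discard the pieces
supported away from $\Pi(\beta^0)$. For each remaining piece, we may assume that
the only inequalities which matter are those given by the rays of a single
cone.

Extend these rays to a basis $\rho_1,\dots,\rho_d$ of $\fb^*$, and use the coordinates
$t_i=\la\xi,\rho_i\ra$. Then $x+\fb$ is a translate of $\Zb^d$. Each relevant inequality
has the form $t_i\geq\beta_{\rho_i}$, with $t_i\in\beta_{\rho_i}+\Zb$. By $2^0$, the numbers
$\beta_{\rho_i}$ involved are independent variables. In these coordinates we apply the
classical expansion
\[
 \sum_{j\geq0}h(b+j)\ \sim\ \td\Big(-\frac{d}{db}\Big)\int_b^\infty h(t)\,dt ,
\]
and in the other coordinates the same formula on the whole line. The
derivatives of order $j$ of $g(\cdot/m)$ have $L^1$-norm $O(m^{d-j})$. This bounds
the remainders and the terms of order greater than $dn$, and proves (\ref{em}).

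Choose $\phi\in C_c^\infty([0,\infty))$ equal to $1$ on a neighbourhood of
$[0,\max_{\partial\Pi(\beta^0)}Q]$. Choose a smooth function $\psi$ of compact support
on $V_+/\Rb_{>0}$ with $\sum_{u\in U}\psi(u\xi)=1$. We apply (\ref{em}) to
$\psi\,Q^k\phi(Q)$, cut off near the origin; the cut-off does not affect a
neighbourhood of $\Pi(\beta^0)$. For $\beta/m$ close to $\beta^0$,
\[
 \int_{\Pi(\beta)/U}Q^k\,\phi(Q/m^d)\,d\xi=C\,m^{dn}-I(\beta),\qquad
 C=\int_{V_+/U}Q^k\,\phi(Q)\,d\xi .
\]
By Proposition~\ref{count} and (\ref{tv}), we have $-{\cal D}I=\Tc$. Multiplying
(\ref{em}) by $m^{dk}$, we obtain
\[
 \sum_{\xi\in((x+\fb)\cap\Pi(\beta^{(m)}))/U}Q(\xi)^k\,\phi\big(Q(\xi)/m^d\big)
 =C\,m^{dn}+\Tc(\beta^{(m)})+O(m^{-1}).
\]
The cut-off equals $1$ at the totally positive points outside
$\Pi(\beta^{(m)})$. Adding these points gives
\begin{equation}\label{smooth}
 \sum_{\xi\in((x+\fb)\cap V_+)/U}Q(\xi)^k\,\phi\big(Q(\xi)/m^d\big)
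 =C\,m^{dn}+\Tc(\beta^{(m)})+S(\beta^{(m)})+o(1).
\end{equation}

On the other hand, let $\widetilde\phi$ be the Mellin transform of $\phi$. It decays
rapidly in vertical strips, and its only pole is at $0$, with residue $1$. The
left side of (\ref{smooth}) equals
\[
 \frac1{2\pi i}\int_{{\rm Re}\,s=n+1}\zeta(x,s-k)\,\widetilde\phi(s)\,m^{ds}\,ds
 =C'\,m^{dn}+\zeta(x,-k)+o(1),
\]
as one sees by moving the contour past $s=n$ and $s=0$. After division by
$m^{dn}$ that left side is a Riemann sum for $C$, so $C'=C$. The proposition
follows.
\end{proof}

\subsection{Zeta values as regulators}

\begin{theorem}\label{main}
For every totally real field of degree $d\geq2$, all data $(O,\fa,\fb,x,U)$ and
every $n\geq1$,
\[
 \int_W e^{c_1(\Lc(\beta^x))}\,\Td(W)=\zeta(x,1-n).
\]
The class $[M,L]\in K_{2dn-1}(\Zb[\mu_\ell])$ satisfies
\[
 \reg\,[M,L]\equiv\zeta(x,1-n)\pmod\Zb .
\]
In particular, the order of its image in $K_{2dn-1}(\Cb)$ is the denominator
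of $\zeta(x,1-n)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{count}, the number $\Tc(\beta^{(m)})+S(\beta^{(m)})$ equals
$\Tc(\beta^x)$ for all large $m$. By Proposition~\ref{EM} it tends to $\zeta(x,-k)$.
This proves the first formula, and the second follows from Lemma~\ref{CFl}. The
last assertion holds because $\reg$ is injective on torsion.
\end{proof}

\begin{remark}
{\rm An automorphism of $\Cb$ with cyclotomic character $c\in\widehat\Zb^\times$
takes $[M,L]$ to $[M,L^c]$. The theorem therefore gives
\[
 \zeta(cx,1-n)\equiv c^{\,dn}\,\zeta(x,1-n)\pmod\Zb .
\]
Congruences of this kind are known from the work of Deligne and Ribet
\cite{DR}. Here they express the Galois action on $K$-theory.}
\end{remark}

\section{Rademacher functions and the stable stems}

In this section $x=0$ and $\fb=\fa$, and $U$ is the group of all totally positive
units of $O$. We write $M_n(\fa)$ for $M$ and $\zeta(\fa,s)$ for (\ref{zeta}).
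Theorem~\ref{main} becomes
\begin{equation}\label{e}
 e_\Cb(M_n(\fa))\equiv\zeta(\fa,1-n)\pmod\Zb .
\end{equation}

\subsection{Real quadratic fields}

Let $d=2$, and let $\sigma\in{\rm SL}(2,\Zb)$ represent a generator of $U$ acting on
$\fa$. The number $\zeta(\fa,1-n)$ is obtained by evaluating at $\sigma$ the
Rademacher function of weight $2n$; see \cite[\S7]{St} and the last section of
\cite{CM}. The manifold $M_n(\fa)$ is the mapping torus of the automorphism
which the unit induces on the nilmanifold $P$. By (\ref{e}), its class in
$\pi^s_{4n-1}$ lifts the value of the Rademacher function modulo $\Zb$.

For example, if $\fa=O=\Zb[\sqrt3]$ then $\zeta(\fa,0)=1/12$, so the $3$-manifold
$M_1(\fa)$ generates $\pi_3^s=\Zb/24$. If $\fa=O$ is the ring of integers of
$\Qb(\sqrt5)$ then $\zeta(\fa,-1)=1/30$, so $M_2(\fa)$ has order $30$ in
$\pi_7^s=\Zb/240$.

\begin{corollary}
Let $n\geq2$, and let $\fa$ run over the proper ideals of all real quadratic
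orders. The invariants $e_\Cb(M_n(\fa))$ generate $e_\Cb(\pi^s_{4n-1})$ if $n$ is odd,
and its subgroup of index $2$ if $n$ is even.
\end{corollary}

\begin{proof}
Let $J$ be the denominator of $B_{2n}/2n$. Bekki and Sakamoto \cite{BS} proved
that the numbers $\zeta(\fa,1-n)$ generate $J^{-1}\Zb$. By Adams \cite{Ad}, the group
$e_\Cb(\pi^s_{4n-1})$ is cyclic, of order $J$ for odd $n$ and of order $2J$ for even
$n$. Now apply (\ref{e}).
\end{proof}

\subsection{Totally real fields of any degree}

Let $M_n(F)$ be the disjoint union of the manifolds $M_n(\fa)$, where $O=O_F$ and
$\fa$ runs over the narrow ideal classes. Then
$e_\Cb(M_n(F))\equiv\zeta_F(1-n)$ modulo $\Zb$.

\begin{corollary}
Leopoldt's conjecture holds for $F$ and a prime $p$ if and only if the $p$-part of
the order of $e_\Cb(M_n(F))$ is unbounded as $n$ runs over the positive multiples
of $2(p-1)$.
\end{corollary}

\begin{proof}
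For these $n$, the value of the $p$-adic zeta function of $F$ at $1-n$ is
$\zeta_F(1-n)$ times a $p$-adic unit. That function is continuous on $\Zb_p$ except
for a possible simple pole at $1$, and the points $1-n$ accumulate at $1$. So the
orders have unbounded $p$-part exactly when the pole is present. By Colmez's
theorem \cite{Co}, the residue is a non-zero multiple of the $p$-adic regulator
of $F$.
\end{proof}

\begin{remark}
{\rm The regulator recovers $\zeta(x,1-n)$ only modulo $\Zb$. The rational number
itself is the Riemann--Roch number of the filling $(W,\Lc(\beta^x))$, which by
Theorem~\ref{main} does not depend on the fan. As in \cite{CM}, the zeta value
is thus a transgression: it comes from a specific trivialization, here of the
class of $(M,L)$ in complex bordism.}
\end{remark}

\end{document}
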